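\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pub}{\mathrm{pub}}
\newcommand{\seq}{\mathrm{seq}}
\newcommand{\inter}{\mathrm{int}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{\bf The exact asymptotic minimax risk of distributed testing in high-dimensional Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the detection of a $d$-dimensional signal in Gaussian noise by $m$ machines that share a public coin and may each communicate $b$ bits. The detection threshold is known up to constant factors. We determine the limit of the minimax risk itself as $m,d\to\infty$, for every budget $b$ and without any relation between $m$ and $d$. For one bit the limit has a closed form both for $m\ll d$ and for $m\gg d$. For growing budgets we also find the limit for sequential and for fully interactive protocols, and show that two rounds are optimal.
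\end{abstract}

\section{Introduction}

Suppose that $n$ observations from $N_d(\mu,I_d)$ are divided evenly over $m$ machines, which have to test $\mu=0$ against $\|\mu\|\ge\rho$ with little communication. Szab\'o, Vuursteen and van Zanten \cite{SVZ22} proved that with one bit per machine and a public coin, a risk $\alpha$ is unattainable if $n\rho^2<c_\alpha\sqrt{d(m\wedge d)}$ and attainable if $n\rho^2\ge C_\alpha\sqrt{d(m\wedge d)}$. The case $m=n$ was studied by Acharya, Canonne and Tyagi \cite{ACT}. The rate for $b$ bits,
\begin{equation}\label{rate}
\rho^2\asymp\frac{\sqrt d}{n}\Big(\sqrt{\frac{d}{b\wedge d}}\wedge\sqrt m\Big),
\end{equation}
was established in \cite{SVZ23}. Canonne and Nimitt \cite{CN} recently gave protocols for unequal machines and limited shared randomness.

These results hold up to constants, which can be far apart. At $\alpha=0.05$ the constants of \cite{SVZ22} satisfy $c_\alpha<0.003$ and $C_\alpha>10^{14}$. Without communication constraints much more is known: the minimax risk is $2\Phi(-n\rho^2/(2\sqrt{2d}))+o(1)$, see \cite{IS}. In this paper we prove the distributed counterpart of this formula, for $m,d\to\infty$.

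For a fixed budget the limiting risk is the value of a design problem in a Gaussian experiment. For one bit we solve this problem on both sides of the elbow at $m\asymp d$. If $m\ll d$, the minimax risk is
\[
2\Phi\Big(-\frac{n\rho^2}{2\sqrt{\pi md}}\Big)+o(1),
\]
so the true constant at $\alpha=0.05$ is about $6.95$. If $m\gg d$, the limit is not Gaussian. It is the risk of testing $\chi^2_k$ against $(1+\frac{2n\rho^2}{\pi dk})\chi^2_k$, minimized over $k$.

If $b\to\infty$, however slowly, the minimax risk is
\[
2\Phi\bigg(-\frac{n\rho^2}{2\sqrt{2d}}\sqrt{\frac1m+e\Big(\frac bd\Big)}\bigg)+o(1),
\]
where the efficiency $e(\beta)$ is the least concave majorant of $(1-4^{-\beta})^2$. In this regime we can also drop the restriction to simultaneous messages. The same formula holds with $e(\beta)=1-4^{-\beta}$ if the machines speak in turn, and with $e(\beta)=1-16^{-\beta}$ if they may interact arbitrarily. Thus interaction has an effect that rates do not show. For $d/m\ll b\ll d$, simultaneous protocols need about $4.91$ times as many bits as interactive ones, and sequential protocols twice as many.

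Several of these constants are familiar from estimation. The efficiency $2/\pi$ of one bit is classical, see \cite{KD}. Ordentlich and Polyanskiy \cite{OP} found the mean squared error of computing an inner product of Gaussian vectors when both vectors, or only one, are quantized. Their answers are $1-e$ for our first two efficiencies. The eigenvalue bound \eqref{traces} and the combination of projection with vector quantization follow their work. The slope of the third efficiency at zero agrees with the constant of Hadar, Liu, Polyanskiy and Shayevitz \cite{HLPS} for two-party estimation of a correlation.

As in the Fisher information method of \cite{BHO}, we study the conditional expectation of a score given the transcript. A bound on its variance does not determine error probabilities, however. Our main step is to bound the quadratic variation of the score along the protocol, with probability tending to one. This gives an inequality of Gaussian isoperimetric type, which we integrate over the variance of the prior.

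Section \ref{sec:setting} describes the model and Section \ref{sec:main} contains the results. The tests are analysed in Sections \ref{sec:ub} and \ref{sec:ublem}. The lemmas behind the lower bound are proved in Section \ref{sec:lblem}, and the remaining lemmas in Section \ref{sec:tech}.

\section{Problem setting and notation}\label{sec:setting}

Machine $j\in\{1,\dots,m\}$ observes $\mu+\sqrt{m/n}\,Z_j$, with independent $Z_j\sim N_d(0,I_d)$. We rescale and write
\[
X_j=\theta+Z_j,\qquad \theta=\sqrt{n/m}\,\mu,\qquad s=\frac{n\rho^2}{md}.
\]
The alternative $\|\mu\|\ge\rho$ then reads $\|\theta\|^2\ge sd$.

All machines, including the central one, see a public coin $U$. It is independent of the data and has an arbitrary distribution, so it can also supply private randomness. Bits are written on a board one at a time. The next speaker is determined by $U$ and the board. The bit it writes is determined by $U$, the board and its own observation. Each machine writes at most $b$ bits, and the test $T\in\{0,1\}$ is a function of $U$ and the final board.

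We denote the class of these tests by $\cT_\inter(b)$. In the subclass $\cT_\seq(b)$ the machines $1,\dots,m$ send one message each, in this order. In $\cT_\pub(b)\subset\cT_\seq(b)$ they do not read the board. The last class is the public coin model of \cite{SVZ23}, and for $b=1$ that of \cite{SVZ22}. (For fixed $b$ our tests do not use $U$ at the central machine.) For $\star\in\{\pub,\seq,\inter\}$ the minimax risk is
\[
\cR_\star=\inf_{T\in\cT_\star(b)}\Big\{P_0(T=1)+\sup_{\|\theta\|^2\ge sd}P_\theta(T=0)\Big\}.
\]
Limits are taken along arbitrary sequences $(n,m,d,b,\rho)$ with $m\wedge d\to\infty$. In proofs we pass to subsequences freely.

\subsection{Notation}
We put $\bar b=b\wedge d$, $\omega=d+m\bar b$ and $q_j=(\|X_j\|^2-d)/2$. The standard normal density and distribution function are $\varphi$ and $\Phi$. The function $\mathsf I=\varphi\circ\Phi^{-1}$ is concave and symmetric about $1/2$. The distribution function of $\chi^2_k$ is $F_k$. We write $\|\cdot\|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_p$ for the $L^p$-norm, and $\lesssim$ for inequality up to a universal factor. For a martingale $N$ with increments $\Delta N$ we set $[N]=\sum_t\|\Delta N(t)\|^2$. The sum of the corresponding conditional expectations is $\langle N\rangle$. We use the inequalities of Burkholder and Doob for vector-valued martingales, whose constants do not depend on the dimension.

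\section{Main results}\label{sec:main}

We first define the limiting risks. Let $G=(G_0,\dots,G_D)$ be standard normal. Consider the matrices $\Cov(\E[G|Y])$, where $Y$ is a possibly randomized function of $G$ with at most $2^b$ values. Let $\cM_b$ be the union over $D$ of their convex hulls. By Lemma \ref{lem:onebit} below, $\cM_1=\{M\succeq0:\tr M\le2/\pi\}$. With $u_0=(1,0,\dots,0)^\top$ and $A,B\ge0$, put
\begin{equation}\label{hL}
h=\sqrt B\,M^{1/2}u_0,\qquad \Lambda=A\,M^{1/2}(I-u_0u_0^\top)M^{1/2},
\end{equation}
and
\[
r(M)=1-\|N(0,I)-N(h,I+\Lambda)\|_{TV},\qquad \Psi_b(A,B)=\inf_{M\in\cM_b}r(M).
\]
For growing budgets define
\begin{gather*}
e_\pub(\beta)=\begin{cases}(1-4^{-\beta_*})^2\beta/\beta_*,&\beta\le\beta_*,\\ (1-4^{-\beta})^2,&\beta>\beta_*,\end{cases}\\
e_\seq(\beta)=1-4^{-\beta},\qquad e_\inter(\beta)=1-16^{-\beta}.
\end{gather*}
Here $\beta_*\approx0.906$ is the positive solution of $4^\beta=1+4\beta\log2$, so that $e_\pub$ is the least concave majorant of $(1-4^{-\beta})^2$. We set
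\[
J=J_\star=\frac{md}2+\frac{m^2d}2\,e_\star(b/d).
\]
Then $J\asymp m\omega$ and $s\sqrt J=\frac{n\rho^2}{\sqrt{2d}}\sqrt{1/m+e_\star(b/d)}$.

\subsection{Lower bound for the testing risk}

\begin{theorem}\label{thm:lb}
Let $m\wedge d\to\infty$.
\begin{itemize}
\item[(a)] Suppose that $b$ is fixed, $n\rho^2/d\to A$ and $n^2\rho^4/(2md)\to B$, with $A,B\in[0,\infty)$. Then
\[
\cR_\pub\ge\Psi_b(A,B)+o(1).
\]
\item[(b)] Suppose that $b\to\infty$. Then for $\star\in\{\pub,\seq,\inter\}$,
\[
\cR_\star\ge2\Phi\bigg(-\frac{n\rho^2}{2\sqrt{2d}}\sqrt{\frac1m+e_\star\Big(\frac bd\Big)}\bigg)+o(1).
\]
\end{itemize}
\end{theorem}

The prior $N(0,s(1+d^{-1/4})I_d)$ gives mass $1-o(1)$ to the alternative, and the factor $1+d^{-1/4}$ affects neither bound. It therefore suffices to bound the Bayes risk $P_0(T=1)+\int P_\theta(T=0)\,d\Pi(\theta)$ for $\Pi=N(0,sI_d)$. This risk is an average over $U$, so we may assume that the protocol is deterministic. Part (a) then follows from our first lemma.

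\begin{lemma}\label{lem:lan}
In the setting of (a), for every sequence of deterministic protocols in $\cT_\pub(b)$ there are matrices $M\in\cM_b$ such that the smallest Bayes risk of a test based on the transcript is $r(M)+o(1)$.
\end{lemma}

For part (b) we use the score for the variance of the prior,
\[
\ell=\frac12\Big(\Big\|\sum_jX_j\Big\|^2-md\Big)=\sum_jq_j+\sum_{i<j}X_i\cdot X_j.
\]
The next lemma is the central step of the paper.

\begin{lemma}\label{lem:qv}
In the setting of (b), for every sequence of deterministic protocols in $\cT_\star(b)$ there are filtrations $(\cF_t)_{t=0}^\tau$ with the following properties. The $\sigma$-field $\cF_0$ is trivial, the transcript is $\cF_\tau$-measurable, and under $P_0$ the martingale $N(t)=\E_0[\ell|\cF_t]$ satisfies
\[
\E_0([N]-J)_+=o(J),\qquad \E_0\sum_t\Delta N(t)^4=o(J^2).
\]
\end{lemma}

It implies that, asymptotically, a distributed test is no more correlated with $\ell$ than it could be with a $N(0,J)$ variable.

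\begin{lemma}\label{lem:iso}
In the setting of (b) there is a positive sequence $\epsilon\to0$ such that all deterministic $T\in\cT_\star(b)$ satisfy $\E_0[T\ell]\le\sqrt J\,(\mathsf I(\E_0T)+\epsilon)$.
\end{lemma}

The three lemmas are proved in Section \ref{sec:lblem}. To deduce (b), let $p(v)$ be the probability that $T=1$ when $\theta\sim N(0,vI_d)$. Half the Laplacian of $\theta\mapsto\E_\theta T$ equals $\E_0[T_\theta\ell]$, where $T_\theta(x_1,\dots,x_m)=T(x_1+\theta,\dots,x_m+\theta)$. The test $T_\theta$ again belongs to $\cT_\star(b)$. The heat equation, Lemma \ref{lem:iso} and Jensen's inequality give $p'(v)\le\sqrt J(\mathsf I(p(v))+\epsilon)$. Hence
\[
\int_{p(0)}^{p(s)}\frac{dx}{\mathsf I(x)+\epsilon}\le s\sqrt J.
\]
Among intervals of length $\delta<1$, the integral is smallest for the one centred at $1/2$, where it tends to $2\Phi^{-1}((1+\delta)/2)$. So the Bayes risk $1-p(s)+p(0)$ is at least $2\Phi(-s\sqrt J/2)+o(1)$.

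\subsection{Optimal tests attaining the lower bound}\label{sec:tests}

\begin{theorem}\label{thm:ub}
Equality holds in both parts of Theorem \ref{thm:lb}. For $\star=\inter$ it is attained by a protocol with two rounds.
\end{theorem}

If $A$ or $B$ is infinite in part (a), then $\cR_\pub\to0$ by \eqref{rate}. The two theorems therefore describe $\cR_\pub$ along all sequences with $m\wedge d\to\infty$. For a fixed budget the answer is in general variational, and we do not determine the limit for interactive protocols with fixed $b$. In the setting of \cite{SVZ22} the variational problem can be solved away from the elbow.

\begin{corollary}\label{cor}
Let $b=1$ and $m\wedge d\to\infty$. If $m/d\to0$, then
\[
\cR_\pub=2\Phi\Big(-\frac{n\rho^2}{2\sqrt{\pi md}}\Big)+o(1).
\]
If $m/d\to\infty$ and $n\rho^2/d\to A\in(0,\infty)$, then
\[
\cR_\pub\to\min_{k\ge1}\big\{F_k(x_k)+1-F_k((1+\lambda_k)x_k)\big\},
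\]
where $\lambda_k=2A/(\pi k)$ and $x_k=k\log(1+\lambda_k)/\lambda_k$.
\end{corollary}

\begin{proof}
In the first case we may assume that $B<\infty$. Then $A=0$, and $r(M)=2\Phi(-\|h\|/2)$. The largest value of $\|h\|^2$ is $2B/\pi$, by Lemma \ref{lem:onebit}. In the second case $B=0$, and the nonzero eigenvalues of $\Lambda$ are arbitrary subject to $\tr\Lambda\le2A/\pi$. By Lemma \ref{lem:flat} it is optimal to take them equal. The displayed expression is the risk of the likelihood ratio test for $k$ eigenvalues equal to $\lambda_k$. It tends to one as $k\to\infty$, so the minimum exists.
\end{proof}

We now describe the tests. In all of them the machines first apply a common uniformly distributed rotation to their data. We may thus regard $\theta$ as uniform on a sphere.

\emph{Fixed budget.} Fix $M\in\cM_b$. It is a finite convex combination of the matrices of certain quantizers on $\R^{D+1}$. Split $X_j=(X_j',X_j'')$ with $X_j'\in\R^D$, and let
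\begin{equation}\label{Gj}
G_j=\big(\Phi^{-1}(F_{d-D}(\|X_j''\|^2)),\,X_j'\big).
\end{equation}
This vector is standard normal under $P_0$. Assign the quantizers to the machines in the proportions given by $M$. Machine $j$ sends the quantized value $Y_j$ of $G_j$. The central machine computes $\Sigma=m^{-1/2}\sum_j\E_0[G_j|Y_j]$. Working in the range of $M$, it applies to $M^{-1/2}\Sigma$ the likelihood ratio test of $N(0,I)$ against $N(h,I+\Lambda)$.

In the first case of Corollary \ref{cor}, each machine simply compares its norm with the null median. In the second case the machines form $k$ equal groups, and each group reports the signs of one coordinate.

\emph{Growing budget.} Fix $\sigma\in(0,1)$ and a dimension $k\le d$. Split $X_j=(X_j',X_j'')$ with $X_j'\in\R^k$. Let $\hat X_j=\sigma X_j'+\sqrt{\sigma(1-\sigma)}\,Z_j'$, with independent standard normal $Z_j'$. We use the statistic
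\begin{equation}\label{stat}
S=\sum_j(q_j+v_j\cdot x_j),\qquad
(v_j,x_j)=\begin{cases}
(\sum_{i<j}\hat X_i,\ \hat X_j),&\star=\pub,\\
(\sum_{i<j}\hat X_i,\ X_j'),&\star=\seq,\\
(\sum_{i\ne j}\hat X_i,\ X_j'-\hat X_j/2),&\star=\inter.
\end{cases}
\end{equation}
Machine $j$ spends almost all its bits on an approximation of $\hat X_j$. It also sends a rounded value of $q_j$ and, in the last two cases, of $v_j\cdot x_j$. In the interactive case this last number is sent in a second round.

\section{Proof of Theorem \ref{thm:ub}}\label{sec:ub}

We use Theorem 3.2 of \cite{SVZ23}, which in our notation reads as follows. For every $\alpha\in(0,1)$ there is a $C_\alpha$ such that $\cR_\pub\le\alpha$ whenever $s\sqrt{m\omega}\ge C_\alpha$. This settles the case $s\sqrt{m\omega}\to\infty$. If $s\sqrt{m\omega}\to0$, the claimed risk is one and there is nothing to prove. So assume that $s\sqrt{m\omega}$ has a limit in $(0,\infty)$.

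Reserve a small fraction $\delta$ of the machines for the test of \cite{SVZ23} with $\alpha=\delta$, and reject if either that test or ours rejects. The reserved test covers all $\|\theta\|^2\ge Csd$, for some constant $C$. The limiting risks found below change continuously when $m$ is replaced by $(1-\delta)m$ with $s$ unchanged, so we can let $\delta\to0$ at the end. It remains to analyse our tests when $\|\theta\|^2=tsd$ and $t$ converges in $[1,C]$.

\subsection{Case 1: fixed budget}
Write $\theta=(\theta',\theta'')$, and set $\eta=\sqrt m\,(\|\theta''\|^2/\sqrt{2(d-D)},\theta')$. Since $ms\to A$ and $ms^2d/2\to B$, the vector $\eta$ converges in distribution to $(t\sqrt B,N(0,tAI_D))$. Given $\theta$, Lemma \ref{lem:sphere} shows that the likelihood ratio of the vector \eqref{Gj} is
\[
1+m^{-1/2}\eta\cdot G_j+o(m^{-1/2})\quad\text{in }L^2(P_0),
\]
uniformly for bounded $\eta$. The summands of $\Sigma$ are independent and bounded, so given $\theta$ the statistic $\Sigma$ is asymptotically $N(M\eta,M)$. Hence $M^{-1/2}\Sigma$ converges to $y\sim N(th,I+t\Lambda)$ on the range of $M$. The null hypothesis corresponds to $t=0$, and for $t=1$ the limiting risk is $r(M)$.

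It remains to check that the limiting power increases with $t$. In an eigenbasis of $\Lambda$, the log-likelihood ratio is a constant plus independent terms. If $\lambda_i=0$, the $i$-th term is $h_iy_i$. Otherwise it is a positive multiple of $(y_i+h_i/\lambda_i)^2$. This square is $1+t\lambda_i$ times a $\chi_1^2$ variable with noncentrality $(1+t\lambda_i)h_i^2/\lambda_i^2$. All terms are stochastically increasing in $t$. Taking the infimum over $M$ proves equality in (a).

\subsection{Case 2: growing budget}
Let $\psi$ equal $\sigma^2$, $\sigma$ or $2\sigma-\sigma^2$ for $\star=\pub,\seq,\inter$, respectively. Write $\sigma=1-4^{-\gamma}$. In each case $e_\star(\beta)=\sup_{\gamma\ge\beta}\beta\psi/\gamma$. Assume that $b/d$ converges in $[0,\infty]$. For every $\epsilon>0$ we can then choose constants $\gamma,\eta>0$ and integers $k\le d$ with
\[
k(\gamma+\eta)\le b,\qquad k\psi\ge(1-\epsilon)\,d\,e_\star(b/d).
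\]
In particular $k$ is of order $\bar b$ and tends to infinity.

\emph{The statistic $S$.} Given $\theta$, the vectors $\hat X_j$ and $X_j'-\hat X_j$ are independent. Their laws are $N(\sigma\theta',\sigma I)$ and $N((1-\sigma)\theta',(1-\sigma)I)$. It follows that
\begin{align*}
J':=\Var_0S&=\frac{md}2+\binom m2k\psi,\\
\E_\theta S&=\frac m2\|\theta\|^2+\binom m2\psi\|\theta'\|^2=tsJ'(1+o_P(1)).
\end{align*}
Given $\theta$, the difference $S-\E_\theta S$ is a centred quadratic form in the standard normal noise plus a linear form. The quadratic form has variance $J'$ and operator norm $O(m)=o(\sqrt{J'})$, so it is asymptotically normal. The linear form has variance $O(m\|\theta\|^2+m^3\|\theta'\|^2)=O_P(smJ')=o_P(J')$. Thus rejecting when $S>sJ'/2$ gives risk $2\Phi(-s\sqrt{J'}/2)+o(1)$. Since $J'\ge(1-\epsilon-o(1))J$, it remains to compute $S$ up to $o_P(\sqrt J)$ within the budget.

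\emph{Contiguity.} Our protocols use only $(X_j',\|X_j''\|)_{j\le m}$ and independent randomness. Given $\|\theta'\|$, Lemma \ref{lem:sphere} bounds the second moment of the likelihood ratio of these data by
\[
\exp\Big(\frac{m^2\|\theta'\|^4}{2k}+\frac{m\|\theta''\|^4}{2(d-k)}\Big),
\]
where the second term is absent if $k=d$. The exponent has mean $O(s^2(m^2k+md))=O(1)$. So events of vanishing null probability have vanishing probability under the alternative, and it suffices to bound the errors under $P_0$.

\emph{Sending the vectors.} Replace each $\hat X_j$ in \eqref{stat} by the vector $\tilde X_j$ of Lemma \ref{lem:sim}, which costs $k(\gamma+\eta/2)$ bits. The change in $S$ is a sum over pairs of machines of centred, uncorrelated terms. Each has variance $o(k)$, so the total variance is $o(J)$. From now on $v_j$ and $x_j$ are formed with the $\tilde X_i$.

\emph{Sending the scalars.} The variables $q_j/\sqrt d$ and $\zeta_j=v_j\cdot x_j/\sqrt{mk}$ have bounded fourth moments. For $\zeta_j$ this holds because $x_j$ is rotation invariant and independent of $v_j$. Clip these variables to $[-k,k]$, and round them randomly and without bias to multiples of $1/k$. This costs $O(\log k)$ bits. The rounding errors contribute variance $o(J)$ to $S$. So do the clipping errors of the independent $q_j$, once their known null mean is subtracted.

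Let $f(\zeta_j)$ be the clipping error of $\zeta_j$. The function $f$ is odd, $1$-Lipschitz and zero on $[-k,k]$, so $\E f(\zeta_j)^2=o(1)$. For $i\neq j$ write $\zeta_i=\alpha_i+\beta_i$, where $\beta_i$ is the contribution of $\tilde X_j$ to $\zeta_i$, possibly zero. Write $\zeta_j=\alpha_j+\beta_j$ in the same way, with $\beta_j$ the contribution of $\tilde X_i$. Then $\E\beta_i^4$ and $\E\beta_j^4$ are $O(m^{-2})$. Averaging over sign changes of $(X_i',\tilde X_i)$ and of $(X_j',\tilde X_j)$ gives
\begin{align*}
\E f(\zeta_i)f(\zeta_j)&=\frac14\,\E\prod_{l\in\{i,j\}}\big(f(\alpha_l+\beta_l)-f(\alpha_l-\beta_l)\big)\\
&\le\E|\beta_i\beta_j|1\{|\alpha_i|+|\beta_i|>k\}=o(1/m).
\end{align*}
Hence $mk\,\E(\sum_jf(\zeta_j))^2=o(J)$, which completes the proof. \qed

\section{Lemmas for Theorem \ref{thm:ub}}\label{sec:ublem}

\begin{lemma}\label{lem:sphere}
Let $X\sim N(0,I_k)$ and $W=(\|X\|^2-k)/\sqrt{2k}$. Let $L$ be the likelihood ratio of $N(\theta,I_k)$, averaged over the sphere $\|\theta\|^2=\kappa\sqrt{2k}$. It is also the likelihood ratio of $\|X\|$ for each $\theta$ on that sphere. Then
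\[
\E L^2\le e^{\kappa^2},\qquad \E(L-1-\kappa W)^2\le e^{\kappa^2}-1-\kappa^2.
\]
Moreover, $\E(W-\Phi^{-1}(F_k(\|X\|^2)))^2\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
With $u$ uniform on the unit sphere, $\E L^2=\E\exp(\kappa\sqrt{2k}\,u_1)$. The even moments of $u_1$ are bounded by those of $N(0,1/k)$, which gives the first claim. The second follows because $\E L=1$ and $\E LW=\kappa$. Finally, $W$ has variance one and converges to $N(0,1)$ in distribution, so its quantile function converges in $L^2$.
\end{proof}

The next lemma is the usual simulation of a channel by rejection sampling, cf.\ \cite{HJMR}.

\begin{lemma}\label{lem:sim}
Fix $\gamma,\eta>0$ and $\sigma=1-4^{-\gamma}$, and let $k\to\infty$. With $k(\gamma+\eta/2)$ bits and its own part of the public coin, a machine holding $X'$ can transmit a vector $\tilde X$ with $\|\tilde X\|^2\le2k$. Under $P_0$ the law of $(X',\tilde X)$ is invariant under simultaneous orthogonal maps, so $\E\tilde X=0$ and $\Cov\tilde X\preceq2I$. Given $X'$, one can couple $\tilde X$ with $\hat X$ so that $\E_0\|\tilde X-\hat X\|^2=o(k)$.
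\end{lemma}

\begin{proof}
Let $w(x,y)$ be the density of $\hat X$ given $X'=x$ with respect to $N(0,\sigma I_k)$. Put $\lambda=2^{k(\gamma+\eta/5)}$. Under $P_0$, $\log_2w(X',\hat X)$ is a sum of $k$ i.i.d.\ terms with mean $\gamma$. Hence $p(X')=P(w(X',\hat X)\le\lambda\,|X')$ tends to one in probability.

The coin supplies $\lceil\lambda2^{k\eta/5}\rceil$ independent $N(0,\sigma I_k)$ vectors $y$. The machine accepts each with probability $\lambda^{-1}w(X',y)1\{w(X',y)\le\lambda\}$, and sends the first accepted index. It fails with probability at most $\exp(-p(X')2^{k\eta/5})$. An accepted vector has the law of $\hat X$ given $X'$ and $w\le\lambda$.

Let $\tilde X$ be the accepted vector, or zero if there is none or its squared norm exceeds $2k$. A maximal coupling has $P_0(\tilde X\ne\hat X)\to0$, and Cauchy--Schwarz gives the last claim. The construction is orthogonally invariant.
\end{proof}

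\section{Lemmas for Theorem \ref{thm:lb}}\label{sec:lblem}

In this section the data are always distributed according to $P_0$.

\subsection{Proof of Lemma \ref{lem:lan}}
Let $\theta=\sqrt s\,g\sim\Pi$ be independent of the data, and put $\vartheta=(s\sqrt{d/2},\theta)$ and $W_j=(q_j/\sqrt{d/2},X_j)$. Apply Lemma \ref{lem:lin} to the indicators of the values of the message $Y_j$. It shows that the likelihood ratio of $Y_j$ under $P_\theta$ is $1+\vartheta\cdot\E[W_j|Y_j]$, up to a term with second moment $O(m^{-2})$.

We next replace $W_j$ by a Gaussian vector. Let $H_j$ be the orthogonal projection onto a $2^b$-dimensional subspace containing all values of $\E[X_j|Y_j]$. With an independent standard normal $Z_j'$, put
\[
G_j=\Big(\Phi^{-1}\big(F_{d-2^b}(\|(I-H_j)X_j\|^2)\big),\ H_jX_j+(I-H_j)Z_j'\Big),\qquad w_j=\E[G_j|Y_j].
\]
The vector $G_j$ is standard normal, so $M=m^{-1}\sum_j\Cov w_j\in\cM_b$. The vectors $w_j$ and $\E[W_j|Y_j]$ differ only in coordinate zero, and there by $o(1)$ in $L^2$, by Lemma \ref{lem:sphere}. So the likelihood ratio of the transcript is
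\[
L_\theta=\prod_j(1+\vartheta\cdot w_j+r_j),\qquad \max_j\E r_j^2=o(1/m).
\]
Given $\theta$, the pairs $(w_j,r_j)$ are independent and centred. Since $w_j$ lies in a subspace of dimension $2^b$, we have $\E\|w_j\|^4=O(1)$ and $\E(\vartheta\cdot w_j)^4=O(m^{-2})$. Therefore $\sum r_j$, $\sum r_j^2$, $\max|\vartheta\cdot w_j|$ and $\sum(\vartheta\cdot w_j)^2-m\vartheta^\top M\vartheta$ all tend to zero in probability. It follows that
\[
\log L_\theta=\sum_j\vartheta\cdot w_j-\frac m2\vartheta^\top M\vartheta+o_P(1).
\]

Take independent copies $\theta_1,\theta_2,\dots$ of $\theta$. Along a subsequence, the tight array $(m\vartheta_i^\top M\vartheta_l)_{i,l}$ converges in distribution to an array $\Gamma$. Apply Lyapunov's theorem conditionally on the copies. For every $k$, the vector $(\log L_{\theta_i})_{i\le k}$ converges to a normal mixture with means $-\Gamma_{ii}/2$ and covariances $\Gamma_{il}$. The likelihood ratios $L^*_\theta$ of $N(M^{1/2}(\sqrt B,\sqrt A\,g),I)$ with respect to $N(0,I)$ have the same limit.

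The limit of $L_\theta$ has mean one, so $L_\theta$ and $L_\theta^*$ are uniformly integrable. By truncation and Chebyshev's inequality, $k^{-1}\sum_{i\le k}L_{\theta_i}$ approximates $\int L_\theta\,d\Pi$ in $L^1$ as $k\to\infty$, uniformly along the sequence. The same holds for $L^*$. The smallest Bayes risk is therefore
\[
\E\min\Big(1,\int L_\theta\,d\Pi\Big)=\E\min\Big(1,\int L^*_\theta\,d\Pi\Big)+o(1)=r(M)+o(1).
\]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:qv} for simultaneous and sequential protocols}
Condition a standard normal vector $X\in\R^d$ on an event of probability $e^{-h}$. Denote the conditional mean by $a$, the conditional covariance by $C$, and the conditional mean of $(\|X\|^2-d)/2$ by $\bar q$. The conditional law has relative entropy $h$. Since normal laws maximize entropy for a given covariance,
\begin{equation}\label{ent}
2h\ge2\bar q-\log\det C=\|a\|^2+\tr(C-I-\log C)\ge\|a\|^2.
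\end{equation}

Let $\cF_j$ be generated by the first $j$ messages. Given $\cF_{j-1}$, the vector $X_j$ is still standard normal. Put $a_j=\E[X_j|\cF_j]$, $M_j=\E[a_ja_j^\top|\cF_{j-1}]$ and $V_j=\sum_{i<j}a_i$. If $e^{-h_j}$ is the conditional probability of the $j$-th message, then $\E[e^{h_j}|\cF_{j-1}]\le2^b$. Averaging \eqref{ent} and using the concavity of $\log\det$, we get $-\log\det(I-M_j)\le2b\log2$. So the eigenvalues of $M_j$ are of the form $1-4^{-\beta_i}$ with $\beta_i\ge0$ and $\sum\beta_i\le b$. By Jensen's inequality,
\begin{equation}\label{traces}
\tr M_j\le d\,e_\seq(b/d),\qquad \tr M_j^2\le d\,e_\pub(b/d).
\end{equation}

From \eqref{ent} and $\E\|a_j\|^4\le\E\|X_j\|^4$ we have $\E\|a_j\|^4\lesssim\bar b^2$, and so $\E\|V_j\|^4\lesssim(m\bar b)^2$. The increment $\Delta N(j)=\E[V_j\cdot X_j+q_j|\cF_j]$ thus has fourth moment $\lesssim\omega^2$. This proves the second claim. It also gives $\|[N]-\langle N\rangle\|_2\lesssim\sqrt m\,\omega=o(J)$, so it remains to bound $\langle N\rangle$.

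For sequential protocols we use $\langle N\rangle\le\sum_j(\|V_j\|^2+d/2)$. The process $\|V_j\|^2-\sum_{i<j}\tr M_i$ is a centred martingale. As $M_i\preceq I$, its variance is $\lesssim m\bar b^2+m^2\bar b=o(\omega^2)$. Now \eqref{traces} gives the first claim.

For simultaneous protocols the $a_j$ are independent and the $M_j$ are deterministic. The conditional variance of $\Delta N(j)$ is at most $V_j^\top M_jV_j+2V_j\cdot\E[a_jq_j]+d/2$. Since $\|\E[a_jq_j]\|^2\le d/2$, the middle term has second moment $\lesssim md=o(\omega^2)$. The first term has mean $\sum_{i<j}\tr M_iM_j\le(j-1)d\,e_\pub(b/d)$, and variance $\lesssim m\bar b^2+m^2\bar b$. Summing over $j$ finishes this case. \qed

\subsection{Proof of Lemma \ref{lem:qv} for interactive protocols}
By padding, we may assume that every machine writes exactly $b$ bits. Put $K=\log(m\wedge\bar b)$, which tends to infinity. We write $\lesssim_K$ for inequality up to a universal constant times a fixed power of $K$.

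Given the board, the $X_j$ are independent. Each is a standard normal vector conditioned on a set, whose probability we denote by $e^{-h_j}$. A new bit changes only the conditional law of its speaker. Define $a_j$, $C_j$ and $\bar q_j$ as in \eqref{ent}.

\medskip\noindent\emph{Step 1: making the conditional laws sub-Gaussian.}
We reveal a little extra information to regularize the conditional laws, in the spirit of the decompositions in \cite{Eldan}. Call machine $j$ \emph{regular} if, conditionally on the board,
\[
P(u\cdot(X_j-a_j)>x)\le e^{-x^2/K}\qquad\text{for all }\|u\|=1,\ x\ge\sqrt K.
\]
Initially all machines are regular. Since $\|a_j\|^2\le2h_j$, the left side is always at most $e^{2h_j-x^2/4}$. Let $K\geq8$. If machine $j$ is not regular, then by continuity there are $u$ and $x\ge\sqrt K$ for which the left side equals $p=e^{-x^2/K}$. In that case $x^2\le16h_j$, so $e^{-2h_j}\le p\le1/e$. We add the indicator of $\{u\cdot(X_j-a_j)>x\}$ to the board as an \emph{extra bit}. We repeat this until the machine is regular, and then resume the protocol, which ignores the extra bits.

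If the extra bit is one, then $\|\Delta a_j\|\ge x$ and $\Delta h_j=x^2/K\le\|\Delta a_j\|^2/K$. If it is zero, then $\Delta h_j\le2p\le2px^2/K$. This is at most $2/K$ times the conditional mean of $\|\Delta a_j\|^2$. Split $h_j=h_j^o+h_j^e$ into the contributions of original and extra bits. With variations computed bit by bit,
\begin{equation}\label{extra}
h_j^e\le([a_j]+2\langle a_j\rangle)/K.
\end{equation}
The right side has finite mean, while each extra bit increases $h_j$ by at least $e^{-2h_j}$. So almost surely there are finitely many extra bits.

Each original bit of machine $j$ multiplies $e^{h_j^o}$ by a factor with conditional mean at most two. Hence $\E e^{h_j^o}\le2^b$. At the end of the protocol, \eqref{ent}, \eqref{extra} and the inequalities of Burkholder and Doob give
\[
\|a_j\|_6^2\le2\|h_j\|_3\lesssim b+K^{-1}\|a_j\|_6^2.
\]
Also $\|a_j\|_6^2\le\|X_j\|_6^2\lesssim d$. For large $K$ we conclude that
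\begin{equation}\label{mom}
\|a_j\|_6^2\lesssim\bar b,\qquad \|h_j\|_3\lesssim b,\qquad \E(h_j-b\log2)_+\lesssim1+\bar b/K.
\end{equation}

From now on, a \emph{step} consists of an original bit and the extra bits that follow it. Let $\cF_t$ be generated by the first $t\le\tau=mb$ steps. A subscript $t$ denotes conditioning on $\cF_t$. The speaker of step $t$ is $\cF_{t-1}$-measurable, and all machines are regular at every time $t$. Hence
\begin{equation}\label{reg}
\|C_j(t)\|_{op}\lesssim K,\qquad \E_t\big(u\cdot(X_j-a_j(t))\big)^8\lesssim K^4\quad\text{for }\|u\|=1.
\end{equation}
Put $V_j=\sum_{i\ne j}a_i$. By \eqref{mom} and Burkholder's inequality, $\|[a_j]\|_3\lesssim\bar b$ and $\|[V_j]\|_3\lesssim m\bar b$.

\medskip\noindent\emph{Step 2: decomposing the quadratic variation.}
We have $N=\sum_j\bar q_j+\sum_{i<j}a_i\cdot a_j$. At a step of machine $j$, therefore, $\Delta N=V_j\cdot\Delta a_j+\Delta\bar q_j$. Let $N_j$ be the martingale formed by these increments, so that $[N]=\sum_j[N_j]$. Define
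\[
\xi_j(t)=q_j+\sum_{r\le t}\Delta V_j(r)\cdot(X_j-a_j(r)).
\]
By conditional independence, this is a martingale for the filtration $\cF_t\vee\sigma(X_j)$. Since $V_j$ and $a_j$ never move at the same step, summation by parts gives $N_j(t)=\E_t\xi_j(t)=\E_t\xi_j(\tau)$.

Write $\Delta\xi_j(r)=\|\Delta V_j(r)\|y_r$, where $\E_ry_r^8\lesssim K^4$ by \eqref{reg}. H\"older's inequality gives
\[
\E[\xi_j]^2\le\E\bigg([V_j]^{3/2}\Big(\sum_r\|\Delta V_j(r)\|^2y_r^8\Big)^{1/2}\bigg)\lesssim_K\big(\E[V_j]^3\,\E[V_j]\big)^{1/2}\lesssim(m\bar b)^2.
\]
As $\E q_j^4\lesssim d^2$, we get $\E\xi_j(\tau)^4\lesssim_K\omega^2$. Now put
\[
v_j(t)=\Var_t(q_j+V_j(t)\cdot X_j),\qquad c_j(t)=\Cov_t(X_j,\,q_j+V_j(t)\cdot X_j).
\]
Then $v_j(t)=\Var_t\xi_j(t)\le\E_t\xi_j(\tau)^2$ and $\|c_j\|^2\lesssim Kv_j$. With $c_j^*=\max_t\|c_j(t)\|$, the inequalities of Burkholder and Doob yield
\begin{equation}\label{l2}
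\|[N_j]\|_2+\|v_j(\tau)\|_2+\|c_j^*\|_4^2\lesssim_K\omega.
\end{equation}
In particular $\E\sum_t\Delta N(t)^4\le\sum_j\E[N_j]^2\lesssim_Km\omega^2$. This is $o(J^2)$, which proves the second claim.

At a step of machine $j$, the law of total variance shows that $\Delta v_j+(\Delta N_j)^2$ has conditional mean zero. At any other step, $\Delta v_j=2c_j(t-1)\cdot\Delta V_j+\Delta V_j^\top C_j\Delta V_j$. Since $v_j(0)=d/2$,
\begin{equation}\label{dec}
[N_j]+v_j(\tau)=\frac d2+\Gamma_j+2R_j+Q_j,
\end{equation}
where
\[
\Gamma_j=\sum_t\Delta V_j(t)^\top C_j(t)\Delta V_j(t),\qquad R_j=\sum_tc_j(t-1)\cdot\Delta V_j(t),
\]
and $Q_j$ is a sum of martingale differences that vanish outside the steps of machine $j$.

By \eqref{reg} and \eqref{l2}, $\|\Gamma_j\|_2+\|R_j\|_2\lesssim_K\omega$. Then \eqref{dec} gives $\|Q_j\|_2\lesssim_K\omega$. The $Q_j$ are orthogonal, so $\|\sum_jQ_j\|_2\lesssim_K\sqrt m\,\omega$, which is $o(J)$.

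\medskip\noindent\emph{Step 3: the terms $R_j$ are negligible.}
We approximate $c_j$ by a process that changes only rarely. At the steps of other machines, $\Delta c_j=C_j\Delta V_j$ is conditionally centred. At the steps of machine $j$, the law of total covariance gives $\E_{t-1}\Delta c_j=-\E_{t-1}[\Delta a_j\Delta N_j]$. So $c_j+\sum\Delta a_j\Delta N_j$ is a martingale.

Let $\eta=\bar b^{-1/12}$ and $\tau_0=0$. Let $\tau_{i+1}$ be the first $t>\tau_i$ with $\|c_j(t)-c_j(\tau_i)\|>\eta\sqrt\omega$, or $\tau$ if there is none. Let $\nu$ be the number of $i$ with $\tau_i<\tau$. Expanding the squares and using optional stopping, we obtain
\begin{align*}
\eta^2\omega\,\E(\nu-1)&\le\E\sum_i\|c_j(\tau_{i+1})-c_j(\tau_i)\|^2\\
&\le\E\|c_j(\tau)\|^2+2\,\E\big(c_j^*[a_j]^{1/2}[N_j]^{1/2}\big)\lesssim_K\omega\sqrt{\bar b}.
\end{align*}
Put $c^\circ(t)=c_j(\tau_i)$ for $\tau_i\le t<\tau_{i+1}$. On the event $\{c_j^*\le\sqrt\omega/\eta\}$ we have $R_j=R'+R''$, where
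\begin{align*}
R'&=\sum_t(c_j-c^\circ)(t-1)\cdot\Delta V_j(t),\\
R''&=\sum_i1\{\|c_j(\tau_i)\|\le\sqrt\omega/\eta\}\,c_j(\tau_i)\cdot\big(V_j(\tau_{i+1})-V_j(\tau_i)\big).
\end{align*}
The first sum satisfies $\E R'^2\le\eta^2\omega\,\E[V_j]\lesssim\eta^2\omega^2$. Given $\cF_{\tau_i}$, the covariance of $V_j(\tau_{i+1})$ is at most $\sum_{l\ne j}C_l(\tau_i)$, which has operator norm $\lesssim Km$. Using $m\le\omega/\bar b$, we find
\[
\E R''^2\lesssim_K\eta^{-2}m\omega\,\E\nu\lesssim_K\eta^{-4}\omega^2\bar b^{-1/2}=\eta^2\omega^2.
\]
By \eqref{l2}, the complementary event has probability $\lesssim_K\eta^4$. It therefore contributes $\lesssim_K\eta^2\omega$ to $\E|R_j|$. Altogether $\sum_j\E|R_j|\lesssim_K\eta m\omega$, which is $o(J)$.

\medskip\noindent\emph{Step 4: the main term.}
We have $\sum_j\Gamma_j=\sum_{i<j}\Gamma_{ij}$, with
\[
\Gamma_{ij}=\sum_t\big(\Delta a_i^\top C_j\Delta a_i+\Delta a_j^\top C_i\Delta a_j\big).
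\]
Quantities without a time argument are now evaluated at $\tau$, except inside sums over $t$. The process $C_i(t)+\sum_{r\le t}\Delta a_i\Delta a_i^\top$ is a martingale. Hence $D_{ij}=\Gamma_{ij}+\tr C_iC_j-d$ is a sum of martingale differences that vanish outside the steps of machines $i$ and $j$. In particular, the $D_{ij}$ of disjoint pairs are orthogonal. To bound them, write
\[
\tr C_iC_j-d=\tr(C_i-I)+\tr(C_j-I)+\tr(C_i-I)(C_j-I).
\]
Here $\tr(C_i-I)=2\bar q_i-\|a_i\|^2$. By \eqref{ent} and \eqref{reg}, $\|C_i-I\|^2\lesssim_Kh_i\wedge d$. Together with \eqref{mom} this gives $\|D_{ij}\|_2\lesssim_K\bar b+\sqrt d$. Since $J\gtrsim m^2\bar b\vee m^{3/2}\sqrt{\bar bd}$,
\[
\Big\|\sum_{i<j}D_{ij}\Big\|_2\lesssim_Km^{3/2}(\bar b+\sqrt d)\lesssim(m^{-1/2}+\bar b^{-1/2})J,
\]
which is again $o(J)$.

Finally, $\tr C_iC_j\ge d(\det C_i\det C_j)^{1/d}$ by the inequality of arithmetic and geometric means. Put $H=\sum_j(h_j-\bar q_j)$. By \eqref{ent} and Jensen's inequality,
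\begin{align*}
\sum_{i<j}(d-\tr C_iC_j)&\le\binom m2d\big(1-e^{-4H/(md)}\big)\\
&\le\binom m2d\,e_\inter(b/d)+2m(H-mb\log2)_+.
\end{align*}
By \eqref{mom} and $\|\sum_j\bar q_j\|_2\le\sqrt{md}$, the last term has mean $\lesssim m(m+m\bar b/K+\sqrt{md})=o(J)$. Summing \eqref{dec} over $j$ and dropping $v_j(\tau)\ge0$ proves the first claim. \qed

\subsection{Proof of Lemma \ref{lem:iso}}
It suffices to treat an arbitrary sequence of tests. Extend the martingale of Lemma \ref{lem:qv} by $m$ steps of size $(m^{-1}(J-[N])_+)^{1/2}$, with independent fair signs. Denote the final value by $\sqrt J\,N'$. The extended martingale has quadratic variation $J\vee[N]$, and its largest increment is $o(\sqrt J)$ in $L^2$.

McLeish's theorem \cite{McL} states that a martingale array converges to $N(0,1)$ if its largest increment tends to zero in $L^2$ and its quadratic variation tends to one in probability. So $N'$ converges in distribution to a standard normal $G$. As $\E N'^2\to1$, the convergence also holds in the Wasserstein distance $W_1$. Uniformly in $x\in\R$,
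\[
J^{-1/2}\E[T\ell]=\E[TN']\le x\,\E T+\E(N'-x)_+\le x\,\E T+\E(G-x)_++o(1).
\]
The infimum over $x$ of $xp+\E(G-x)_+$ is $\mathsf I(p)$. \qed

\section{Additional technical lemmas}\label{sec:tech}

\begin{lemma}\label{lem:lin}
Let $\delta=\sqrt s+s\sqrt d\le1/4$, $\Pi=N(0,sI_d)$ and $X\sim N(\theta,I_d)$. If $\E_0f(X)^2<\infty$, then
\[
\Big\|\E_\theta f-\E_0\Big[f\,\Big(1+\theta\cdot X+\frac s2(\|X\|^2-d)\Big)\Big]\Big\|_{L^2(\Pi)}\lesssim\delta^2(\E_0f^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume that $\E_0f^2=1$. Let $H_i$ be the Hermite tensors and $c_i=\E_0[fH_i]$. Then $\|c_i\|^2\le i!$ and $\E_\theta f=\sum_i\langle c_i,\theta^{\otimes i}\rangle/i!$. Writing $\theta=\sqrt s\,g$ and expanding in Hermite tensors of $g$ gives
\[
\E_\theta f=\sum_{k,l\ge0}\frac{s^{k/2+l}}{k!\,l!\,2^l}\big\langle\tr^lc_{k+2l},H_k(g)\big\rangle,
\]
where $\tr$ contracts two indices. A contraction increases the norm by a factor of at most $\sqrt d$. So the $(k,l)$ term has $L^2$-norm at most
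\[
s^{k/2}\Big(\frac{s\sqrt d}2\Big)^l\Big(\frac{(k+2l)!}{k!\,l!\,l!}\Big)^{1/2}\le(3s)^{k/2}\Big(\frac{3s\sqrt d}2\Big)^l\le(2\delta)^{k+l}.
\]
The terms with $k+l\le1$ are those subtracted in the statement. The others sum to $O(\delta^2)$.
\end{proof}

\begin{lemma}\label{lem:onebit}
We have $\cM_1=\{M\succeq0:\tr M\le2/\pi\}$.
\end{lemma}

\begin{proof}
Let $Y\in\{0,1\}$ have mean $p=\Phi(x)$. Then $\Cov(\E[G|Y])=vv^\top/(p(1-p))$ with $v=\E[GY]$. The Neyman--Pearson lemma gives $\|v\|\le\varphi(x)$. Comparing a square with its circumscribed disc shows that $(2p-1)^2\le1-e^{-x^2}$. Hence $\varphi(x)^2\le(2/\pi)p(1-p)$. Conversely, the sign of $u\cdot G$ yields $(2/\pi)uu^\top$ for any unit vector $u$, and a constant message yields zero. Convex combinations of these matrices give the whole set.
\end{proof}

The last lemma is proved by perturbing two eigenvalues at a time, a technique used for tail probabilities of Gaussian quadratic forms in \cite{SB}.

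\begin{lemma}\label{lem:flat}
Let $\lambda\in[0,\infty)^D$ minimize $1-\|N(0,I)-N(0,I+\operatorname{diag}\lambda)\|_{TV}$ among vectors with a given sum. Then the nonzero $\lambda_i$ are equal.
\end{lemma}

\begin{proof}
Discard the zero entries, and suppose that $\lambda_1>\lambda_2>0$. Put $\sigma=\lambda_1+\lambda_2$, $z=\lambda_1\lambda_2$ and $P(u)=1+\sigma u+zu^2$. We can vary $z$ in both directions while keeping $\sigma$ and the other entries fixed.

Let $f$ be the density of $L=\frac12\sum_i(\lambda_iG_i^2-\log(1+\lambda_i))$, the log-likelihood ratio under the alternative. Its Laplace transform is
\[
\hat f(u)=\prod_i(1+\lambda_i)^{u/2}(1+u\lambda_i)^{-1/2}.
\]
The quantity to be minimized is $r(0)$, where $r(t)=\E\min(1,e^{t-L})$ has transform $\hat f/(u(1-u))$ for $0<u<1$. Define densities $f_i$, $g$ and functions $\chi$, $\phi$ by
\[
\hat f_i=\frac{\hat f}{1+u\lambda_i},\qquad \hat g=\frac{\hat f}P,\qquad \chi=g-zg',\qquad \hat\phi=\frac{\hat\chi}P.
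\]
These are shifted gamma convolutions or combinations of their derivatives. Zero is interior to their supports, so they are smooth in $(t,\lambda)$ near $t=0$, and $g(0)>0$. Differentiating the transforms, and using $P(u)-uP(1)=(1-u)(1-zu)$, gives
\begin{equation}\label{der}
\partial_{\lambda_i}r=-\frac{\lambda_if_i}{2(1+\lambda_i)},\qquad \partial_zr=\frac\chi{2P(1)},\qquad -\partial_z\chi=g'-\frac{\chi'}{2P(1)}+\frac32\phi''.
\end{equation}
At the minimum, $\chi(0)=0$ and $\partial_z\chi(0)\ge0$. We show that the second condition fails. From $g'(0)=g(0)/z$ and $f=g+\sigma g'+zg''$ we get
\begin{equation}\label{chi}
\chi'(0)=\frac{P(1)}zg(0)-f(0),\qquad\text{and so}\qquad -\partial_z\chi(0)\ge\frac{g(0)+3z\phi''(0)}{2z}.
\end{equation}

\emph{First, $\chi\le0$ on $(-\infty,0]$.} The function $\tilde f(t)=e^{-t/z}f_1(t)$ is proportional to a shifted density of a sum of independent gamma variables. Such a law is self-decomposable, and hence unimodal by Yamazato's theorem \cite{Yam}. The function $\tilde g(t)=e^{-t/z}g(t)$ is proportional to the convolution of $\tilde f$ with the exponential density of rate $c=1/\lambda_2+1/z$. So $e^{ct}\tilde g'(t)$ is a positive multiple of $\int_{-\infty}^te^{cx}\,d\tilde f(x)$. This integral starts at zero, increases and then decreases. It vanishes at $t=0$, because $\chi=-ze^{t/z}\tilde g'$. It is therefore nonnegative for $t\le0$, which proves the claim. In particular $\chi'(0)\ge0$.

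\emph{Second, $\lambda_2<2$.} By \eqref{der} and stationarity, $\lambda_if_i(0)/(1+\lambda_i)$ does not depend on $i$. Since $f_1=g+\lambda_2g'$, the common value is $g(0)$. Differentiating $\hat f$ in $u$ gives $2tf(t)=\sum_i(\lambda_if_i(t)-\log(1+\lambda_i)f(t))$. At $t=0$ this yields
\[
f(0)\sum_i\log(1+\lambda_i)=g(0)\sum_i(1+\lambda_i)\ge e\,g(0)\sum_i\log(1+\lambda_i).
\]
With \eqref{chi} and $\chi'(0)\ge0$ we obtain $e\le P(1)/z\le(1+1/\lambda_2)^2$. Thus $\lambda_2<2$.

\emph{Finally, we bound $\phi''(0)$.} Since $\chi=\phi+\sigma\phi'+z\phi''$ vanishes at zero,
\[
z\phi''(0)=-\int_0^\infty\chi(-t)\kappa(t)\,dt,\qquad \kappa(t)=\frac{(\lambda_1/\lambda_2)e^{-t/\lambda_2}-(\lambda_2/\lambda_1)e^{-t/\lambda_1}}{\lambda_1-\lambda_2},
\]
where $\kappa$ has transform $(1+\sigma u)/P(u)$. Put $y=\lambda_2/\lambda_1$. Calculus and the bound $\log(1/y)\ge2(1-y)/(1+y)$ give
\[
z\min\kappa=-\lambda_2\,y^{(1+2y)/(1-y)}\ge-\lambda_2e^{-2}.
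\]
On the negative half-line $0\le-\chi\le zg'$. Hence $z\phi''(0)\ge zg(0)\min\kappa\ge-2e^{-2}g(0)$. As $6e^{-2}<1$, \eqref{chi} gives $\partial_z\chi(0)<0$, a contradiction.
\end{proof}

\end{document}
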